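# Brown–Halmos theorems: a classification of the relations, and the theorem modulo compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Das and Sau proved that two algebraic relations characterize the Toeplitz operators on the Hardy space of the symmetrized bidisc. We strengthen this in two directions. First, on every quotient of a bounded symmetric domain by a finite reflection group, we determine all systems of polynomial relations that characterize Toeplitz operators for every boundary measure. Second, we prove the Brown–Halmos theorem modulo compact operators, with a distance estimate, on symmetrized polydiscs, bounded symmetric domains and strictly pseudoconvex domains. This extends Xia's theorem for the disc to several variables and answers questions of Didas–Eschmeier–Schillo and Guo–Wang.

## 1. Introduction

### Notation

Let $K\subset\mathbb C^n$ be compact and let $\mu$ be a finite positive Borel measure on $K$. A *Hardy module over $K$* is a closed subspace $H\subset L^2(\mu)$ invariant under multiplication by polynomials. The main example is the closure $H^2(\mu)$ of the polynomials.

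For $\varphi\in L^\infty(\mu)$, the Toeplitz and Hankel operators on $H$ are $T_\varphi f=P_H(\varphi f)$ and $H_\varphi f=(I-P_H)(\varphi f)$. We write $\mathcal T$ for the set of Toeplitz operators, $\mathcal K$ for the compact operators, and $\|\cdot\|_e$ for the essential norm.

A *hereditary polynomial* $q(z,w)=\sum c_{\alpha\beta}z^\alpha\bar w^\beta$ acts on $B(H)$ by
$$q\cdot X=\sum c_{\alpha\beta}\,T_{z^\beta}^*XT_{z^\alpha}.$$
Then $(q_1q_2)\cdot X=q_1\cdot(q_2\cdot X)$ and $q\cdot T_\varphi=T_{q(z,z)\varphi}$. A set $Q$ of such polynomials *characterizes Toeplitz operators on $H$* if
$$\mathcal T=\{X\in B(H):q\cdot X=0\text{ for all }q\in Q\}.$$

### Previous results

The main theorem of Bhattacharyya, Das and Sau [BDS, Theorem II] says that an operator $X$ on the Hardy space of the symmetrized bidisc $\mathbb G_2$ is Toeplitz if and only if
$$T_s^*XT_p=XT_s,\qquad T_p^*XT_p=X.\tag{1}$$
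Analogues are known for the ball [DJ], the polydisc [MSS], Cartan domains [KMP], the symmetrized polydisc $\mathbb G_n$ [DS], quotients of the polydisc by the groups $G(m,p,n)$ [GS], and the tetrablock [JKMP]. The pentablock [ST], the hexablock [PST] and a generalized tetrablock [GMPP] were treated in 2026. Prunaru [P] treated arbitrary spherical isometries. Each of these theorems concerns a particular system of relations.

Compact perturbations of Toeplitz operators are described in [MSS] and [BDS, Theorem IV] by norm convergence of certain operator sequences. A Brown–Halmos theorem modulo $\mathcal K$ is known for the disc. Answering a question of Douglas, Xia [X] proved that $X\in\mathcal T+\mathcal K$ if and only if $T_\theta^*XT_\theta-X$ is compact for every inner function $\theta$.

The essential commutant of the analytic Toeplitz operators is known for the disc [Da], for strictly pseudoconvex domains [DEE], and for essentially normal regular $A$-isometries [EE].

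Didas, Eschmeier and Schillo [DES] proved several-variable versions of both results for the Schatten classes $\mathcal S_p$ with $p<\infty$. Their work leaves three questions, which to my knowledge have remained open.

* **(Q1)** Does Xia's theorem hold in higher dimensions?
* **(Q2)** Can essential normality be dropped in [EE]?
* **(Q3)** What is the essential commutant of the analytic Toeplitz operators on the polydisc? This is the case $p=\infty$ of a question of Guo and Wang [GW].

### New results

Fix a Hermitian inner product on $\mathbb C^N$, a finite group $G$ of unitaries, and a compact $G$-invariant subset $\Sigma$ of the unit sphere. Let $\pi:\mathbb C^N\to\mathbb C^n$ be a polynomial map whose components generate the algebra of $G$-invariant polynomials. We call $K=\pi(\Sigma)$ a *spherical quotient*. Fix a hereditary polynomial $q_K$ with
$$q_K(\pi(x),\pi(y))=\prod_{g\in G}\bigl(1-\langle gx,y\rangle\bigr).$$
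It exists because the product is $G$-invariant in $x$ and in $y$ separately.

Call a compact set $L\subset\mathbb C^n$ *tame* if $L=\{\rho\le0\}$ for a continuous semialgebraic plurisubharmonic function $\rho$ on $\mathbb C^n$ that tends to $+\infty$ at infinity.

The Shilov boundary of any quotient of a bounded symmetric domain by a finite reflection group is a spherical quotient with tame polynomial hull (Section 4).

**Theorem A.** *Let $K$ be a spherical quotient.*

*(a) The single polynomial $q_K$ characterizes Toeplitz operators on every Hardy module over $K$.*

*(b) Suppose that the polynomial hull $\widehat K$ is tame. For any set $Q$ of hereditary polynomials, the following are equivalent:*

* *(i) $Q$ characterizes Toeplitz operators on every Hardy module over $K$;*
* *(ii) $Q$ characterizes Toeplitz operators on $H^2(\mu)$ for every $\mu$ on $K$;*
* *(iii) the common zero set of $Q$ in $\widehat K\times\widehat K$ is $\{(z,z):z\in K\}$.*

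For trivial $G$, part (a) is Prunaru's theorem.

The results modulo $\mathcal K$ rest on the next theorem, which involves no function theory. For abelian von Neumann algebras it contains the Johnson–Parrott theorem [JP].

**Theorem B.** *Let $\mathcal A$ be a commutative unital weak\*-closed algebra of operators on a separable Hilbert space $H$, and let $\mathcal I$ be the set of isometries in $\mathcal A$. For $X\in B(H)$ put*
$$d(X)=\sup_{W\in\mathcal I}\|W^*XW-X\|_e,$$
*and let $\operatorname{co}(X)$ be the weak\*-closed convex hull of $\{W^*XW:W\in\mathcal I\}$. Then $\operatorname{co}(X)$ contains an operator $Y$ with $W^*YW=Y$ for all $W\in\mathcal I$, and every such $Y$ satisfies*
$$\|X-Y\|_e\le 2\,d(X).$$

Now let $D$ be a smoothly bounded strictly pseudoconvex domain, a circled bounded symmetric domain, or $\mathbb G_n$. Let $\sigma$ be the usual Hardy space measure on its Shilov boundary, and let $A(D)$ be the algebra of functions continuous on $\overline D$ and holomorphic in $D$. As in [DES], $H^2(D)$ and $H^\infty(\sigma)$ are the $L^2$-closure and the weak\* closure of $A(D)$. *Inner functions* are the unimodular elements of $H^\infty(\sigma)$. Put $\mathcal T_a=\{T_f:f\in H^\infty(\sigma)\}$.

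**Theorem C.** *For $X\in B(H^2(D))$ let $d(X)=\sup_{\theta\text{ inner}}\|T_\theta^*XT_\theta-X\|_e$.*

*(a) We have*
$$\tfrac12\,d(X)\le\operatorname{dist}(X,\mathcal T+\mathcal K)\le2\,d(X).$$
*Moreover, $X\in\mathcal T+\mathcal K$ if and only if $T_\theta^*XT_\theta-X$ is compact for every inner $\theta$.*

*(b) The essential commutant of $\mathcal T_a$ is $\{T_\varphi:H_\varphi\text{ is compact}\}+\mathcal K$.*

*(c) If $D=\mathbb D^n$ or $D=\mathbb G_n$ with $n\ge2$, this essential commutant is $\mathcal T_a+\mathcal K$.*

This answers (Q1) and (Q3). The answer to (Q2) is also yes (Section 6). Finally, exact Brown–Halmos theorems yield versions modulo $\mathcal K$ that use inner functions of only one variable.

**Theorem D.** *Suppose that $Q$ characterizes Toeplitz operators on a Hardy module $H$. Let $u$ be a unimodular function with $uH\subset H$ such that $V=T_u$ is a pure isometry. Then $X\in\mathcal T+\mathcal K$ if and only if*
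$$q\cdot X\in\mathcal K\quad\text{and}\quad b(V)^*Xb(V)-X\in\mathcal K$$
*for every $q\in Q$ and every Blaschke product $b$.*

In particular, an operator $X$ on $H^2(\mathbb G_2)$ is Toeplitz plus compact exactly when
$$T_s^*XT_p\equiv XT_s,\qquad b(T_p)^*X\,b(T_p)\equiv X\pmod{\mathcal K}\tag{2}$$
for all Blaschke products $b$. Finite Blaschke products do not suffice.

## 2. Proof of Theorem A(a)

We use the following case of [P, Theorem 1.2].

**(P)** *Let $x_1,\dots,x_N$ be orthonormal coordinates. On a Hardy module over a compact subset of the unit sphere, every solution of $\sum_iT_{x_i}^*YT_{x_i}=Y$ is a Toeplitz operator.*

Indeed, Prunaru shows that $Y$ is the compression of an operator commuting with the minimal normal extension. Here that extension is coordinate multiplication on an $L^2$-space, and its commutant consists of multiplication operators.

The next lemma is a standard ergodic decomposition; compare [LR].

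**Lemma 1.** *Let $\Psi_1,\dots,\Psi_m$ be commuting weak\*-continuous linear contractions on $B(H)$, not necessarily distinct. If $\prod_j(I-\Psi_j)X=0$, then $X=\sum_jX_j$ with $\Psi_jX_j=X_j$.*

*Proof.* The case $m=1$ is trivial. Let $X_1$ be a weak\* cluster point of the means $k^{-1}\sum_{i<k}\Psi_1^iX$. Then $\Psi_1X_1=X_1$. Put $R=\prod_{j\ge2}(I-\Psi_j)$. Since $\Psi_1$ fixes $RX$, we have $RX_1=RX$. Apply induction to $X-X_1$. ∎

Since $q_K(z,z)=0$ on $K$, every Toeplitz operator satisfies $q_K\cdot X=0$. We prove the converse in a stronger form.

**Proposition 2.** *Let $H\subset L^2(\mu)$ be a Hardy module over a spherical quotient $K$. If $q_K^M\cdot X=0$ for some $M\ge1$, then $X$ is Toeplitz.*

*Proof.* Invariant polynomials separate orbits, so $\pi$ identifies $K$ with $\Sigma/G$. Let $\nu$ be the $G$-invariant lift of $\mu$ to $\Sigma$. On $L^2(\nu)$ put $U_gf=f\circ g$ and $E=|G|^{-1}\sum_gU_g$. Identify $L^2(\mu)$ with the range of the orthogonal projection $E$.

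Let $\widetilde H\subset L^2(\nu)$ be the closed span of the products $af$, with $a\in\mathbb C[x]$ and $f\in H$. It is a Hardy module over $\Sigma$, invariant under every $U_g$. Write $\widetilde T_\varphi$ for its Toeplitz operators. Since $E(af)=(Ea)f$ and $Ea$ is a polynomial in $\pi$, we have $E\widetilde H=H$. In particular, $H$ reduces $\widetilde T_a$ for every invariant polynomial $a$.

Define
$$\Psi_g(Y)=\sum_i\widetilde T_{x_i}^*\,Y\,\widetilde T_{(gx)_i},\qquad Y\in B(\widetilde H).$$
These maps commute and are weak\*-continuous. They are contractions because $\sum|x_i|^2=\sum|(gx)_i|^2=1$ on $\Sigma$. By the reducing property, $\widetilde X=XE|_{\widetilde H}$ satisfies
$$\prod_g(I-\Psi_g)^M\widetilde X=(q_K^M\cdot X)E|_{\widetilde H}=0.$$
Lemma 1 gives $\widetilde X=\sum_gY_g$ with $\Psi_g(Y_g)=Y_g$.

Because $\widetilde T_{(gx)_i}U_g=U_g\widetilde T_{x_i}$, the operator $Y_gU_g$ satisfies the equation in (P). Hence $Y_gU_g=\widetilde T_{\varphi_g}$ for some $\varphi_g\in L^\infty(\nu)$. Put $\varphi=\sum_g\varphi_g$. For $f,h\in H$ we have $U_gf=f$, so
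$$\langle Xf,h\rangle=\sum_g\langle Y_gU_gf,h\rangle=\int\varphi f\bar h\,d\nu=\int(E\varphi)f\bar h\,d\mu .$$
Thus $X=T_{E\varphi}$. ∎

## 3. An operator Nullstellensatz and the proof of Theorem A(b)

For equations with normal coefficients, the relation between solution spaces and zero sets is studied in operator synthesis [ShT]. Our coefficients are not normal, and we use two classical results instead. Their combination is familiar from analytic proofs of the effective Nullstellensatz.

**Łojasiewicz's inequality** [BCR, Corollary 2.6.7]. If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^a\le C|f|$ for some positive integer $a$ and some $C>0$.

**Skoda's theorem** (a special case of [Sk, Théorème 1]). Let $U\subset\mathbb C^m$ be bounded, open and pseudoconvex. Let $f=(f_0,\dots,f_k)$ be holomorphic on $U$ with $0<\delta\le|f|\le A$, and put $l=\min(m,k)$. Then there are holomorphic $h_j$ with
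$$\sum f_jh_j=1,\qquad\int_U\sum|h_j|^2\le2A^{4l}\delta^{-4l-2}\operatorname{vol}(U).$$

**Proposition 3.** *Let $H$ be a Hardy module over a compact subset of a tame set $L$. Suppose that a hereditary polynomial $g$ vanishes on the common zero set of $Q$ in $L\times L$. Then there is $M\ge1$ such that $g^M\cdot X=0$ for every $X$ in*
$$\mathcal S=\{X\in B(H):q\cdot X=0\text{ for all }q\in Q\}.$$

*Proof.* By Hilbert's basis theorem we may assume $Q=\{q_1,\dots,q_k\}$. Write $L=\{\rho\le0\}$, $\rho^+=\max(\rho,0)$, and $U_t=\{\rho<t\}$ for $0<t\le1$. Each $U_t$ is pseudoconvex, and $L$ is polynomially convex [H, Theorem 4.3.4]. By the Oka–Weil theorem, functions holomorphic on $U_t$ multiply $H$ into itself. Constants below do not depend on $t$ or $\lambda$.

*Step 1: a functional calculus with polynomial bounds.* Łojasiewicz's inequality gives $(\rho^+)^a\le C_0\operatorname{dist}(\cdot,L)$ on $\{\rho\le1\}$. So $U_t$ contains the open ball of radius $t^a/C_0$ about each point of $L$. If $(e_j)$ is an orthonormal basis of the Bergman space $A^2(U_t)$, the mean value inequality gives
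$$\sum_j|e_j(z)|^2\le C_1t^{-2na}\qquad(z\in L).$$
Hence the operator $R:H\to\ell^2\otimes H$ defined by $Rf=(e_jf)_j$ has $\|R\|^2\le C_1t^{-2na}$.

Let $\mathcal B_t$ be the space of square-integrable functions on $U_t\times U_t$ that are holomorphic in $(z,\bar w)$. For $h=\sum c_{ij}e_j(z)\overline{e_i(w)}\in\mathcal B_t$, define
$$h\cdot X=R^*\bigl((c_{ij})\otimes X\bigr)R.$$
The operator norm of $(c_{ij})$ is at most its Hilbert–Schmidt norm $\|h\|_2$, so
$$\|h\cdot X\|\le C_1t^{-2na}\|h\|_2\|X\|.\tag{3}$$
If $h=u(z)\overline{v(w)}$ with $u,v\in A^2(U_t)$, then $h\cdot X=T_v^*XT_u$. The definition therefore extends the action of hereditary polynomials. Such products span a dense subspace of $\mathcal B_t$, so for every hereditary polynomial $q$,
$$(qh)\cdot X=q\cdot(h\cdot X)=h\cdot(q\cdot X).\tag{4}$$
In particular, $h\cdot\mathcal S\subset\mathcal S$.

*Step 2: a resolvent estimate.* On $\{\rho\le1\}\times\{\rho\le1\}$, Łojasiewicz's inequality gives
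$$|g(z,w)|^b\le C_2\Bigl(\sum_j|q_j(z,w)|+\rho^+(z)+\rho^+(w)\Bigr).$$
For $\lambda\ne0$ put
$$t=\min\bigl\{1,\ |\lambda|/2,\ (|\lambda|/2)^b/(3C_2)\bigr\}.$$
At a point of $U_t\times U_t$ where $|g|\le|\lambda|/2$, we have $|\lambda-g|\ge t$. At any other point, $\sum|q_j|\ge3t-2t=t$.

Skoda's theorem, in the variables $(z,\bar w)$, now gives $h_0,\dots,h_k\in\mathcal B_t$ with
$$1=(\lambda-g)h_0+\sum_jq_jh_j.$$
For $|\lambda|\le1$ it also gives $\|h_0\|_2\le C_3t^{-4n-1}$.

Let $\Lambda$ be the operator $X\mapsto g\cdot X$ on the Banach space $\mathcal S$. By (4), the map $X\mapsto h_0\cdot X$ is the inverse of $\lambda-\Lambda$. Thus $\Lambda$ has no nonzero spectrum. By (3), there is an integer $M\ge1$ with $\|(\lambda-\Lambda)^{-1}\|\le C_4|\lambda|^{-M}$ for $0<|\lambda|\le1$. Letting $\varepsilon\to0$ in
$$\Lambda^M=\frac1{2\pi i}\oint_{|\lambda|=\varepsilon}\lambda^M(\lambda-\Lambda)^{-1}d\lambda$$
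gives $\Lambda^M=0$. ∎

**Proof of Theorem A(b).** Assume (iii). Toeplitz operators satisfy the relations, because $q(z,z)=0$ on $K$ for $q\in Q$. Conversely, apply Proposition 3 with $L=\widehat K$ and $g=q_K$. Every solution $X$ satisfies $q_K^M\cdot X=0$, so it is Toeplitz by Proposition 2. This proves (i), which trivially implies (ii).

Assume (ii). Taking $\mu=\delta_a$ and $X=I$ shows that $q(a,a)=0$ for $a\in K$ and $q\in Q$.

Now let $(a,b)\in\widehat K\times\widehat K$ be a common zero of $Q$. Let $\mu$ be the sum of two probability measures on $K$ that represent evaluation of polynomials at $a$ and at $b$. There is a bounded operator $X\neq0$ on $H^2(\mu)$ with $\langle Xf,h\rangle=f(a)\overline{h(b)}$ for polynomials $f,h$. It satisfies $q\cdot X=q(a,b)X=0$ for $q\in Q$. So $X=T_\varphi$ with $\varphi\ne0$, and
$$\int(z_j-a_j)f\bar h\,\varphi\,d\mu=0=\int\overline{(z_j-b_j)}\,f\bar h\,\varphi\,d\mu$$
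for all $j,f,h$. By the Stone–Weierstrass theorem, $z=a$ and $z=b$ almost everywhere on $\{\varphi\ne0\}$. Hence $a=b\in K$. ∎

## 4. Examples for Theorem A

**Quotients of bounded symmetric domains.** A circled bounded symmetric domain $\Omega\subset\mathbb C^n$ is the unit ball of a norm $\|\cdot\|_\Omega$. Its Shilov boundary $\Sigma$ is an orbit of the compact group of linear automorphisms. So $\Sigma$ is real algebraic and lies on the unit sphere of an invariant inner product. Since $\overline\Omega$ is the convex hull of $\Sigma$, the norm is semialgebraic.

Let $G$ be any finite reflection group of linear automorphisms, with basic polynomial map $\pi:\mathbb C^n\to\mathbb C^n$. Then $K=\pi(\Sigma)$ is a spherical quotient. The formula $\rho(\pi(x))=\|x\|_\Omega-1$ defines a continuous semialgebraic exhaustion of $\mathbb C^n$. It is plurisubharmonic off the critical values of $\pi$, and hence everywhere by removal of singularities. Thus $\pi(\overline\Omega)$ is tame and polynomially convex, and it equals $\widehat K$ by the maximum principle.

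Both parts of Theorem A therefore apply to all these quotients. They include $\mathbb G_n$, the tetrablock, and the quotients of the polydisc in [GS].

**The symmetrized bidisc.** The relations (1) correspond to $p\bar s'-s$ and $p\bar p'-1$. At a common zero in $\overline{\mathbb G}_2\times\overline{\mathbb G}_2$, the number $p=p'$ is unimodular. So both points lie in the distinguished boundary, and $s=\bar s'p'=s'$. Thus [BDS, Theorem II] is one instance of Theorem A(b). Part (a) replaces (1) by the single equation
$$4X-2T_s^*XT_s+T_s^{*2}XT_p+T_p^*XT_s^2-4T_p^*XT_p=0.$$

The quantifier over measures in (ii) is needed. Multiplying both polynomials by $1-p$ enlarges their zero set. It does not change the solutions on $H^2(\mathbb G_2)$, because $I-T_p$ has dense range.

**Other domains.** The distinguished boundaries of the pentablock and the hexablock lie, respectively, on the ellipsoids
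$$|a|^2+\tfrac14|s|^2+|p|^2=2,\qquad 2|a|^2+|x_1|^2+|x_2|^2+|x_3|^2=3.$$
So they are spherical quotients with trivial $G$, and part (a) applies.

## 5. Proof of Theorem B

Averaging over isometries, as in the Toeplitz projections of [P, EE], produces $Y$. The difficulty is that the essential norm does not behave well under weak\* limits. We use Baire's theorem to obtain an operator norm estimate for isometries near the identity. Möbius maps then transfer this estimate to all isometries, on vectors that are spectrally localized.

For $-1<r<1$ let $m_r(w)=(w+r)/(1+rw)$. If $W$ is an isometry, then $\|(W+r)h\|=\|(I+rW)h\|$ for all $h$. Hence $m_r$ maps $\mathcal I$ into $\mathcal I$. Integrals in $d\lambda$ and $d\zeta$ below are over $\mathbb T$ with normalized arc length.

**Lemma 4.** *There is $V\in\mathcal I$ such that every $W\in\mathcal I$ acts as a scalar on each eigenspace of $V$. The eigenprojections of $V$ belong to $\mathcal A$.*

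*Proof.* The set $\mathcal D=\mathcal A\cap\mathcal A^*$ is an abelian von Neumann algebra, and its projections reduce $\mathcal A$. By the mean ergodic theorem, $\mathcal D$ contains the eigenprojections of every $W\in\mathcal I$.

Since $H$ is separable, $\mathcal D$ is generated by one unitary $U$. The eigenprojections $E_j$ of $U$ are minimal in $\mathcal D$. So on $E_jH$, each $W\in\mathcal I$ either is scalar or has no eigenvector. Let $J$ be the set of $j$ for which some $W_j\in\mathcal I$ is not scalar on $E_jH$. Put
$$V=U\Bigl(I-\sum_{j\in J}E_j\Bigr)+\sum_{j\in J}W_jE_j.$$
Then $V\in\mathcal I$, and its eigenspaces are the spaces $E_jH$ with $j\notin J$. ∎

The maps $Y\mapsto W^*YW$ commute and preserve the compact convex set $\operatorname{co}(X)$. By the Markov–Kakutani theorem they have a common fixed point there. Let $Y$ be any such point, and put $Z=X-Y$. Then
$$0\in\operatorname{co}(Z),\qquad d(Z)=d(X)=:d.$$
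Fix $c>d$. It suffices to prove $\|Z\|_e\le c+d$.

**Step 1: Baire category.** The set $\mathcal I$ is completely metrizable in the strong operator topology. Let $(F_k)$ be a dense sequence in $\mathcal K$. The sets
$$\{W\in\mathcal I:\|W^*ZW-Z-F_k\|\le c\}$$
are strongly closed and cover $\mathcal I$. So one of them, say the one with $F_k=F$, has an interior point $W_0$.

Put $Z_0=W_0^*ZW_0$. By commutativity, $0\in\operatorname{co}(Z_0)$. Taking $W=W_0\Theta$, we find vectors $h_1,\dots,h_l$ and $\varepsilon>0$ such that
$$\Theta\in\mathcal I,\quad\sum_i\|(\Theta-I)h_i\|^2<6\varepsilon\quad\Longrightarrow\quad\|\Theta^*Z_0\Theta-Z-F\|\le c.\tag{5}$$

**Step 2: the choice of $r$.** Take $V$ from Lemma 4. Let $P_1,\dots,P_m$ be those eigenprojections of $V$ for which $\sum_i\|P_jh_i\|^2\ge\varepsilon$. There are finitely many, possibly none. Put $P=I-\sum_jP_j$.

Let $\tau$ be the positive measure on $\mathbb T$ with
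$$\int z^k\,d\tau=\sum_i\langle V^kPh_i,Ph_i\rangle\qquad(k\ge0).$$
By the mean ergodic theorem, every atom of $\tau$ has mass less than $\varepsilon$. By compactness, all sufficiently short arcs have mass less than $\varepsilon$.

The function $m_r(-rz)=r(1-z)/(1-r^2z)$ is bounded by $1$ on $\mathbb T$. As $r\uparrow1$, it tends to $1$ uniformly outside each neighbourhood of $z=1$. We can therefore fix $r\in(0,1)$ with
$$\int\bigl|1-m_r(-r\bar\zeta z)\bigr|\,d\tau(z)<3\varepsilon\qquad\text{for all }\zeta\in\mathbb T.\tag{6}$$
Put $\kappa=(1+r)/(1-r)$.

**Step 3: imitating an arbitrary isometry.** Fix $W\in\mathcal I$ and $\zeta\in\mathbb T$. For $|\lambda|\le1$ define
$$\Theta_\lambda=(I-P)+P\,m_r\bigl(\bar\zeta V\,m_{-r}(\lambda W)\bigr).$$
This is norm continuous in $\lambda$, holomorphic for $|\lambda|<1$, and in $\mathcal I$ for $|\lambda|=1$. Also $I-\Theta_0=P\bigl(I-m_r(-r\bar\zeta V)\bigr)$. By the mean value property and (6),
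$$\int\sum_i\|(\Theta_\lambda-I)h_i\|^2d\lambda=2\operatorname{Re}\sum_i\langle(I-\Theta_0)h_i,h_i\rangle<6\varepsilon.$$
So (5) applies to $\Theta_\lambda$ for some $\lambda\in\mathbb T$. Fix this $\lambda$.

Put $B=m_{-r}(\lambda W)$ and $A=\bar\zeta VB$. These are commuting isometries with $m_r(B)=\lambda W$, and
$$m_r(A)-m_r(B)=(1-r^2)(I+rA)^{-1}(I+rB)^{-1}B(\bar\zeta V-I).$$
Hence
$$\|\Theta_\lambda f-\lambda Wf\|\le\kappa\|(V-\zeta)f\|\qquad(f\in PH).$$
Together with (5), this gives, for all $f,g\in PH$,
$$\bigl|\langle(W^*Z_0W-Z-F)f,g\rangle\bigr|\le c\|f\|\|g\|+\kappa\|Z\|\bigl(\|(V-\zeta)f\|\|g\|+\|f\|\|(V-\zeta)g\|\bigr).$$
This inequality no longer involves $\lambda$, and its right side does not depend on $W$. It therefore remains true with $W^*Z_0W$ replaced by any element of $\operatorname{co}(Z_0)$, in particular by $0$. So for all $\zeta\in\mathbb T$ and $f,g\in PH$,
$$|\langle(Z+F)f,g\rangle|\le c\|f\|\|g\|+\kappa\|Z\|\bigl(\|(V-\zeta)f\|\|g\|+\|f\|\|(V-\zeta)g\|\bigr).\tag{7}$$

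**Step 4: Fejér localization.** For $N\ge1$, $f\in PH$ and $S\in B(H)$, put
$$f_\zeta=N^{-1/2}\sum_{k<N}\bar\zeta^kV^kf\in PH,\qquad \mathcal M_N(S)=\frac1N\sum_{k<N}V^{*k}SV^k.$$
Orthogonality of the powers of $\zeta$ gives
$$\int\|f_\zeta\|^2d\zeta=\|f\|^2,\qquad\int\langle Sf_\zeta,g_\zeta\rangle\,d\zeta=\langle\mathcal M_N(S)f,g\rangle.$$
Telescoping gives $\|(V-\zeta)f_\zeta\|\le2N^{-1/2}\|f\|$.

Apply (7) to $f_\zeta,g_\zeta$, integrate, and use the Cauchy–Schwarz inequality. We obtain $\|P\mathcal M_N(Z+F)P\|\le c+4\kappa\|Z\|N^{-1/2}$. Since $\mathcal M_N(F)$ is compact,
$$\|P\mathcal M_N(Z)P\|_e\le c+4\kappa\|Z\|N^{-1/2}.\tag{8}$$

**Step 5: conclusion.** Every $W\in\mathcal I$ is a unimodular scalar on $P_jH$, so $P_jW^*ZWP_j=P_jZP_j$. Since $0\in\operatorname{co}(Z)$, it follows that $P_jZP_j=0$, and hence $P_j\mathcal M_N(Z)P_j=0$.

Therefore $P\mathcal M_N(Z)P$ is the average of $S^*\mathcal M_N(Z)S$ over the $2^m$ unitaries $S=P+\sum_j\pm P_j$ in $\mathcal I$. In particular, it is a finite convex combination of operators $W^*ZW$ with $W\in\mathcal I$. So
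$$\|Z-P\mathcal M_N(Z)P\|_e\le d.$$
Combine this with (8) and let $N\to\infty$. We get $\|Z\|_e\le c+d$. ∎

## 6. Consequences of Theorem B

### Proof of Theorem C

The map $f\mapsto T_f$ on $H^\infty(\sigma)$ is a weak\*-continuous homomorphism. It is isometric, since $\|T_f\|\ge\lim_k\|f^k\|_2^{1/k}=\|f\|_\infty$. So $\mathcal T_a$ is weak\*-closed, and its isometries are the $T_\theta$ with $\theta$ inner. We need two more facts.

* **(F1)** If $T_\theta^*YT_\theta=Y$ for every inner $\theta$, then $Y$ is Toeplitz.
* **(F2)** The inner functions generate $L^\infty(\sigma)$ as a von Neumann algebra.

For strictly pseudoconvex and bounded symmetric domains these are known consequences of Aleksandrov's work on inner functions. See [DE], [EE] and the account in [DES, §1].

For $\mathbb G_n$, let $\pi$ be the symmetrization map. For $\lambda\in\mathbb D$ define polynomials $a_\lambda,b_\lambda$ by
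$$a_\lambda(\pi(x))=\prod_j(x_j-\lambda),\qquad b_\lambda(\pi(x))=\prod_j(1-\bar\lambda x_j).$$
The functions $\theta_\lambda=a_\lambda/b_\lambda$ are inner and continuous on $\overline{\mathbb G}_n$. They separate points. Indeed, if $a_\lambda(z)b_\lambda(w)=a_\lambda(w)b_\lambda(z)$ for all $\lambda$, then comparing the terms free of $\bar\lambda$ gives $a_\lambda(z)=a_\lambda(w)$ for all $\lambda$, so $z=w$. This proves (F2).

An operator $Y$ as in (F1) is annihilated by the polynomials $a_\lambda(z)\overline{a_\lambda(w)}-b_\lambda(z)\overline{b_\lambda(w)}$. Their common zeros in $\overline{\mathbb G}_n\times\overline{\mathbb G}_n$ are the pairs with $\theta_\lambda(z)\overline{\theta_\lambda(w)}=1$ for all $\lambda$. Taking $\lambda=0$ forces $z,w\in\pi(\mathbb T^n)$, and separation then forces $z=w$. So (F1) follows from Theorem A(b).

**(a)** Theorem B and (F1) give a Toeplitz operator $Y$ with $\|X-Y\|_e\le2d(X)$. This proves the upper bound, and shows that $X\in\mathcal T+\mathcal K$ when $d(X)=0$. Conversely, for $T\in\mathcal T$ and $F\in\mathcal K$,
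$$d(X)=d(X-T-F)\le2\|X-T-F\|.$$

**(b)** For $g\in H^\infty(\sigma)$ we have $[T_\varphi,T_g]=P_{H^2}M_gH_\varphi$. This gives one inclusion.

Conversely, let $X$ commute with $\mathcal T_a$ modulo $\mathcal K$. Then $T_\theta^*XT_\theta-X=T_\theta^*[X,T_\theta]$ is compact for every inner $\theta$. By (a), $X=T_\varphi+F$ with $F$ compact.

Put $Z=H_\varphi^*H_\varphi$. For $f\in H^2(D)$, the decomposition
$$\theta H_\varphi f=[T_\varphi,T_\theta]f+H_\varphi(\theta f)$$
is orthogonal. Therefore
$$Z-T_\theta^*ZT_\theta=[T_\varphi,T_\theta]^*[T_\varphi,T_\theta]\in\mathcal K,$$
so $d(Z)=0$.

Order the inner functions by divisibility. The spaces $\bar\theta H^2(D)$ increase, and their union is dense in $L^2(\sigma)$ by (F2). Thus
$$\|H_\varphi(\theta f)\|=\operatorname{dist}\bigl(\varphi f,\bar\theta H^2(D)\bigr)\to0,$$
which shows that $0\in\operatorname{co}(Z)$. Theorem B with $Y=0$ shows that $Z$ is compact. Hence $H_\varphi$ is compact.

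**(c)** We show that a compact $H_\varphi$ has an analytic symbol. (For the polydisc this is a theorem of Cotlar and Sadosky.)

As in [BDS, DS], identify $L^2(\sigma)$ and $H^2(\mathbb G_n)$ with the antisymmetric parts of $L^2(\mathbb T^n)$ and $H^2(\mathbb D^n)$. Then $\varphi$ is a symmetric function on $\mathbb T^n$. For strictly decreasing $\alpha\in\mathbb Z^n$, put
$$e_\alpha=(n!)^{-1/2}\sum_{\omega\in S_n}\operatorname{sgn}(\omega)\,x^{\omega\alpha}.$$
Let $\gamma\in\mathbb Z^n$ have $\gamma_n<0$. Put $\beta=((n-1)k,\dots,2k,k,-1)$ and $\alpha=\beta-\gamma$. For large $k$, the vector $e_\alpha$ lies in the Hardy space and $e_\beta$ is orthogonal to it. By the Riemann–Lebesgue lemma,
$$\langle H_\varphi e_\alpha,e_\beta\rangle=\sum_\omega\operatorname{sgn}(\omega)\,\widehat\varphi(\beta-\omega\alpha)\longrightarrow\widehat\varphi(\gamma)\qquad(k\to\infty).$$
Since $n\ge2$, we have $e_\alpha\to0$ weakly. So $\widehat\varphi(\gamma)=0$, and $\varphi$ is analytic by symmetry.

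For $\mathbb D^n$, use $x^\alpha,x^\beta$ in place of $e_\alpha,e_\beta$, and repeat the argument for each coordinate. ∎

### The answer to (Q2)

Let $T$ be a regular $A$-isometry on a separable Hilbert space, as defined in [EE, DES]. Its algebra $\mathcal T_a(T)$ of analytic Toeplitz operators is commutative, unital and weak\*-closed. Its abstract Toeplitz operators are, by definition, the $Y$ with $T_\theta^*YT_\theta=Y$ for all inner $\theta$.

If $X$ commutes with $\mathcal T_a(T)$ modulo $\mathcal K$, then $d(X)=0$. By Theorem B, $X$ is an abstract Toeplitz operator plus a compact operator. No essential normality is needed.

### Proof of Theorem D

If $b$ is a finite Blaschke product, then $b(V)$ is multiplication by the unimodular function $b\circ u$. So $b(V)^*T_\varphi b(V)=T_\varphi$. This identity extends to all Blaschke products by strong convergence of the partial products. Since also $q\cdot T_\varphi=0$ for $q\in Q$, the conditions are necessary.

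For sufficiency, apply Theorem B to $\mathcal A=\{f(V):f\in H^\infty(\mathbb D)\}$. As $V$ is a unilateral shift of some multiplicity, $\mathcal A$ is weak\*-closed and its isometries are the $\theta(V)$ with $\theta$ inner. By Frostman's theorem, every inner function is a uniform limit of Blaschke products. Hence $d(X)=0$, and $X=Y+F$ with $F$ compact and $V^*YV=Y$.

For $q\in Q$, the operator $q\cdot Y=q\cdot X-q\cdot F$ is compact. It satisfies $V^{*k}(q\cdot Y)V^k=q\cdot Y$ for all $k$, because $V$ commutes with the coordinate multipliers. Since $V^k\to0$ weakly, $q\cdot Y=0$. Therefore $Y$ is Toeplitz. ∎

### Finite Blaschke products do not suffice

Give $s$ degree $1$ and $p$ degree $2$. Then $H^2(\mathbb G_2)$ is the orthogonal sum of the finite-dimensional spaces of homogeneous polynomials. Let $X$ act as the scalar $\sin\sqrt k$ in degree $k$.

This operator commutes with $T_s$ and $T_p$ modulo $\mathcal K$, so it satisfies (2) for every finite Blaschke product. But $\langle Xp^k,p^k\rangle=\|1\|^2\sin\sqrt{2k}$ diverges, whereas this sequence converges for every operator in $\mathcal T+\mathcal K$.
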